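# A Markov theorem for Thompson's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones constructed links from elements of Thompson's groups $F$ and $F_3$, proved that every link arises, and asked for an analogue of Markov's theorem. We give one. Two elements of $F$ have the same link, up to split unknots, if and only if they are related by seven explicit moves. One more move handles $F_3$. We also prove Markov theorems inside the oriented subgroups $\vec F$ and $\vec F_3$, using a new Reidemeister theorem for bipartite Tait graphs. Our list contains one exchange move, and we show that no finite set of local substitutions can replace it.

## 1. Introduction

### 1.1 The problem and previous results

Jones [J1] associated a link $L(g)$ to each $g\in F$ and proved that every link arises. This is the analogue of Alexander's theorem for braids. He extended the construction to $F_3$ in [J2]. The subgroups $\vec F\le F$ and $\vec F_3\le F_3$ produce oriented links. All oriented links arise, by [J1] up to split unknots and by Aiello [A1] exactly. Luo and Wan [LW] recently embedded $\vec F$ in a dyadic braid group so that $L(g)$ becomes a braid closure.

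The first question on Jones's list [J2, §7] asks for the other half of the analogy: simple moves that determine when two elements give the same link. Bao and Sheng [BS] showed that every link comes from infinitely many conjugacy classes. Terron [Te] gave standard representatives for connected sums and some candidate moves, and records the question as open. Chrisman, Liles and Molander [CLM] recall it and pose it for $V$. To my knowledge, no sufficient set of moves was known for any of $F,F_3,\vec F,\vec F_3$. We solve the problem for all four groups.

Write $L\approx L'$ if the two links become isotopic after adding split unknots. This is the natural relation here, because adding opposing carets to a tree diagram adds a split unknot. Nothing is lost: $L$ and $L'$ are isotopic exactly when $L\approx L'$ and they have the same number of components.

### 1.2 Words

Take a pair of binary trees with leaves $0,\dots,n$. Let $p_i$ and $q_i$ be the numbers of carets of the upper and lower tree whose leftmost leaf is $i$. These are the leaf exponents familiar from the normal form in $F$, with the right spine counted too. The *word* of the diagram is
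$$w=a^{p_0}b^{q_0}\,c\,a^{p_1}b^{q_1}\,c\cdots c\,a^{p_n}b^{q_n}.$$
We always identify $ab$ with $ba$.

A word is *upper-balanced* if its letters $a,c$ form a balanced sequence of opening and closing brackets. It is *lower-balanced* if its letters $b,c$ do. Tree diagrams correspond to the words with both properties. Put
$$e=abc,\qquad P=eac,\qquad Q=ebc,\qquad t=aQ,\qquad \bar t=bP .$$
Thus $t$ and $\bar t$ are the words of $x_0$ and $x_0^{-1}$. Adding opposing carets replaces a letter $c$ by $ec$, or the whole word $w$ by $we$. The *mirror* of a word is obtained by interchanging $a$ and $b$.

Ternary diagrams are encoded in the same way, with the letter $\ell$ in place of $c$. Jones's embedding $F\le F_3$ is $c=\ell\ell$.

### 1.3 Results

The first move changes the whole word. The others replace a subword.

| | Move |
|---|---|
| (M1) | $w\leftrightarrow ew$, which is the shift $x_i\mapsto x_{i+1}$ of $F$ |
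| (M2) | $eXeYe\leftrightarrow eYeXe$, for $X$ lower-balanced and $Y$ upper-balanced |
| (M3) | $e\leftrightarrow et$ |
| (M4) | $1\leftrightarrow t\bar t$, where $1$ is the empty word |
| (M5) | $ca\leftrightarrow Qa\bar t\,ac$ |
| (M6) | $ae\leftrightarrow beaace$ |
| (M7) | $aacbc\leftrightarrow aPbc\,\bar t$ |

Every move in this paper includes its mirror. Two group elements are related by a move if some tree diagrams for them are. Each of (M3)–(M7) changes the exponents at no more than six consecutive leaves.

**Theorem A.** *Elements $g,h\in F$ satisfy $L(g)\approx L(h)$ if and only if they are related by a finite sequence of moves (M1)–(M7).*

*The same holds in $F_3$ if one uses (M1)–(M7) on binary diagrams, together with*
$$\ell a\leftrightarrow QbbPaPbPa\,\ell\qquad\text{after an even number of letters }\ell. \tag{M8}$$

The oriented subgroups consist of the elements whose Tait graph is bipartite. Colour the vertices $\pm$, with the leftmost vertex $+$. This colouring orients the link. The vertices are gaps between leaves, so a position in the word that lies in such a gap has a colour.

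In an *oriented move*, each occurrence of $e$, including those inside abbreviations, may be read as $abc$ or as $(abc)^2$. Both diagrams must be bipartite. All positions in the unchanged parts of the word must keep their colours. The unchanged parts include their endpoints, the word $w$ in (M1), and the words $X,Y$ in (M2).

Put $\Omega=abQabPaac$ and consider
$$\Omega\, bQ\,bQ\ \leftrightarrow\ t\,\Omega\, t\,bQ\bar t\,bQ\bar t. \tag{M7°}$$

**Theorem B.** *Elements $g,h\in\vec F$ satisfy $L(g)\approx L(h)$ as oriented links if and only if they are related, within $\vec F$, by oriented moves (M1)–(M6) and (M7°). The same holds in $\vec F_3$ after adding the oriented move (M8).*

The third Reidemeister move never preserves bipartiteness, so Theorem B needs a new Reidemeister theorem. Call an oriented diagram *special* if all its regions have winding number $-1$, $0$ or $1$. Its Tait graph is bipartite, with the regions of winding number $\pm1$ as vertices. The diagrams coming from $\vec F$ and $\vec F_3$ are special.

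Let $G(k_1,k_2,k_3,k_4)$ be a square face with alternating edge signs, whose $i$-th corner is joined to the $i$-th boundary vertex of the picture by a path of $|k_i|$ edges with the sign of $k_i$. The *square moves* are
$$G(0,d,0,-d)\leftrightarrow G(d',0,-d',0),\qquad d,d'\in\{\pm1\}.$$
Geometrically, one band passes over another, and a half twist slides along each of them.

**Theorem C.** *Two special diagrams represent the same oriented link if and only if they are related, through special diagrams, by planar isotopy, first and second Reidemeister moves, and square moves.*

Finally, a move like (M2) is unavoidable. Every word defines a tangle (§2.2). A *substitution* is a rule $u\leftrightarrow v$ on subwords such that the tangles of $u$ and $v$ have the same endpoints, joined in the same pairs. This includes every rule whose two tangles are isotopic up to split unknots.

**Theorem D.** *Under (M1) and any finite set of substitutions, the elements of $F$ whose link is an unlink fall into infinitely many classes.*

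The idea of the proofs is to turn words into a monoidal category. Move (M2) becomes the interchange law, and (M3)–(M6) produce a Frobenius algebra in which any link diagram can be evaluated. The use of Tait graphs and cancelling edges comes from [J1]. Encoding tangles by words that act on stacks of strands is in the spirit of Dynnikov's three-page semigroup [D].

## 2. Shaded diagrams

### 2.1 Conventions and standard facts

Diagrams lie in the plane and are checkerboard shaded, with the unbounded region unshaded. We describe local pictures by their Tait graphs: shaded regions are vertices and crossings are signed edges. The Reidemeister moves become the following moves [YK].

- *Pendant:* delete a vertex of degree one and its edge.
- *Loop:* delete a loop bounding a face.
- *Series:* contract two edges of opposite signs meeting at a vertex of degree two.
- *Parallel:* delete two edges of opposite signs bounding a face.
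- *Star–triangle:* replace a trivalent vertex with non-constant signs by a triangle. Each side gets the negative of the sign of the edge that led to the opposite corner.

A generic diagram, read from left to right, is a sequence of *events*: cups, caps and crossings. We use the standard fact [FY, Tu] that planar isotopy of such diagrams is generated by:

- (P1) interchanging consecutive events on disjoint sets of strands;
- (P2) cancelling a zigzag;
- (P3) sliding a crossing around a cap, which turns it by a quarter turn.

The cup version of (P3) follows from these by bending strands.

A vertical slice meets the shaded regions in intervals, called *bands*. A cup either creates a band ($\eta$) or splits one ($\Delta$). A cap either ends a band ($\varepsilon$) or merges two ($\mu$). A crossing is either a half twist $\tau_\pm$ of one band, or a *sideways* crossing between adjacent bands.

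**We compose from left to right, and $\otimes$ lists bands from top to bottom.** In a special diagram each band has a colour $B\in\{+,-\}$, and a half twist changes $B$ to the other colour $\bar B$. In the unoriented case there is one colour, $B=\bar B$.

### 2.2 Jones's diagram, and soundness of the moves

Read a binary word while keeping a *current* band, an upper stack of bands above it, and a lower stack below it.

- The letter $a$ splits a band off the current band onto the upper stack.
- The letter $b$ does the same for the lower stack.
- The letter $c$ ends the current band, applies $\tau_+$ to the innermost upper band and $\tau_-$ to the innermost lower band, and merges these two into the new current band.

For the word of a tree diagram, begin with $\eta$ and finish with $\varepsilon$. The Tait graph then has one vertex to the left of each leaf. Each caret gives an edge spanning its left subtree, positive for the upper tree and negative for the lower tree. This is Jones's diagram; see [J1] or [A2, §2].

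**Lemma 1.** *All the moves preserve $L$ up to $\approx$. Oriented moves preserve the oriented link up to $\approx$.*

*Proof.* The two edges of $e$ cancel by a parallel move. So $e$ ends the current band and creates a new one. The word $(abc)^2$ does the same and adds a split unknot. Hence (M1) only adds split unknots.

In (M2), cancel the displayed $e$'s in this way. Then $X$ is attached only to the upper stack and $Y$ only to the lower stack, so they slide past each other.

After a pendant move, $Q$ ends the current band and continues along the innermost upper band with a twist $\tau_+$. Likewise $P$ continues along the innermost lower band with $\tau_-$. So $t$ and $\bar t$ apply $\tau_+$ and $\tau_-$ to the current band. It follows that (M3) is a pendant move and that (M4), (M5), (M6) are series moves.

For (M7), let $u$ and $w$ be the first and last current vertices. Let $v$ be the vertex that receives the innermost lower band. The left side is the triangle with signs $uv:+$, $uw:+$, $vw:-$. The right side is the star with signs $+,-,-$ towards $u,v,w$. This is a star–triangle move.

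The word $\Omega$ gives a square $v_1v_2v_3v_4$ with signs $+,-,+,-$. It is entered at $v_1$, sends bands from $v_2$ and $v_3$ to the upper stack, and is left at $v_4$. So (M7°) reads
$$G(0,1,1,0)\leftrightarrow G(1,0,0,1). \tag{1}$$
This slides a half twist along each of two crossing bands.

For (M8), slide every half twist back along its band to the letter that created the band. Number the gaps between ternary leaves from $0$, so that the even gaps are shaded. An upper ternary caret is a crossing between four gaps $i<j<k<m$. It gives a positive edge $ik$ if $i$ is even, and a negative edge $jm$ if $i$ is odd. Hence $\ell a$ ends the current band and applies $\Delta(1\otimes\tau_-)$ to the innermost upper band. The right side of (M8) ends the current band and applies $\Delta(\tau_-\tau_+\otimes\tau_-\tau_-\tau_+)$ to that band. These agree by series moves.

Mirrors are treated symmetrically. In an oriented move, the condition on colours says that these isotopies respect orientations. ∎

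### 2.3 Evaluating diagrams

A *Frobenius algebra* in a strict monoidal category is an object with morphisms $\mu,\eta,\Delta,\varepsilon$ satisfying the unit and counit laws and
$$\mu\Delta=(\Delta\otimes1)(1\otimes\mu)=(1\otimes\Delta)(\mu\otimes1). \tag{2}$$
Put $\kappa=\mu\varepsilon$. Then $\mu=(\Delta\otimes1)(1\otimes\kappa)$, so
$$(\mu\otimes1)\mu=(\mu\Delta\otimes1)(1\otimes\kappa)=\bigl(1\otimes(\Delta\otimes1)(1\otimes\kappa)\bigr)\mu=(1\otimes\mu)\mu .$$
Thus associativity is automatic, and dually so is coassociativity.

**Lemma 2.** *Suppose a strict monoidal category has a Frobenius algebra $B$ for each colour, and morphisms $\tau_\pm:B\to\bar B$ with*
$$(\tau_\pm\otimes1)\kappa=(1\otimes\tau_\pm)\kappa. \tag{3}$$
*Evaluate a sideways crossing as $h_\pm=(\Delta\otimes1)(1\otimes\tau_\pm\otimes1)(1\otimes\mu)$, and every other event as the morphism of the same name. Then the value $\Psi(D)$ of a shaded diagram is invariant under planar isotopy.*

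*Proof.* For events with no band in common, (P1) is the interchange law. If two events share a band, each touches it through a single $\mu$ or $\Delta$, one from above and one from below. These commute by associativity, coassociativity and (2).

The shaded versions of (P2) are the unit and counit laws.

The two shaded versions of (P3) are
$$h_\pm(\varepsilon\otimes1)=(\tau_\pm\otimes1)\mu,\qquad h_\pm(1\otimes\varepsilon)=(1\otimes\tau_\pm)\mu.$$
The first is the counit law. By (3), the left side of the second is $(\Delta\otimes\tau_\pm)(1\otimes\kappa)$, which equals the right side. ∎

## 3. Sufficiency of the moves

We treat the unoriented and oriented cases together.

### 3.1 A category of words

An object of $\mathcal W$ is a finite sequence of coloured bands with a pointer. The pointer lies either on a band, written $R[B]S$, or in a gap, written $R|S$. The generating morphisms are
$$a:R[B]S\to RB[B]S,\qquad b:R[B]S\to R[B]BS,$$
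$$\varepsilon:R[B]S\to R|S,\qquad \eta:R|S\to R[B]S,\qquad \gamma:RB|BS\to R[\bar B]S .$$
In $\mathcal W$ put $c=\varepsilon\gamma$ and $e=\varepsilon\eta$, and read all abbreviations with this $e$. The relations are
$$ab=ba,\qquad abc=e,\qquad \eta\varepsilon=1,$$
together with (M2)–(M6), either (M7) or (M7°) as appropriate, and their mirrors. Each is imposed whenever its two sides are defined and have the same source and target. In (M2), the colours inside $X$ and $Y$ are the same on both sides.

A *closed word* goes from the empty object $|$ to itself. A nonempty closed word is uniquely of the form $\eta w\varepsilon$, with $w$ a word in $a,b,c,e$.

**Lemma 3.** *If $w,w'$ are words of tree diagrams and $\eta w\varepsilon=\eta w'\varepsilon$ in $\mathcal W$, then the corresponding group elements are related by the moves.*

*Proof.* To a closed word $\eta w\varepsilon$ assign the tree diagram $ew$, with every $e$ expanded. In the unoriented case expand $e$ as $abc$. In the oriented case start from the colour $+$, and expand $e$ as $abc$ if it changes the colour and as $(abc)^2$ otherwise. Assign the trivial diagram to the empty word.

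By (M1), it suffices to check that each defining relation changes the assigned element by moves. This is immediate except for $\eta\varepsilon=1$.

Inserting $\eta\varepsilon$ either adds opposing carets or replaces some $e$ by $ee$. In the second case, the rest of the word has the form $Yc\cdots$ or $Y$, with $Y$ upper-balanced. Caret changes and (M2) with $X$ empty give
$$eeYc\ \leftrightarrow\ eeYec\ \leftrightarrow\ eYeec\ \leftrightarrow\ eYc .$$
The same argument works without the final $c$ at the end of the word. ∎

Since $\eta\varepsilon=1$, we may cancel an initial $\varepsilon$ or a final $\eta$ in any relation. In particular (M2) gives
$$XY=YX \tag{4}$$
for words that begin and end with the pointer in a gap, with $X$ lower-balanced and $Y$ upper-balanced. Here $\gamma$ plays the role of the closing bracket.

### 3.2 Moving the pointer

Put $U=a\varepsilon$ and $V=b\varepsilon$. They move the pointer from a band to the gap below it and above it, respectively. Put $Q_0=\eta bc$ and $P_0=\eta ac$, so that $t=UQ_0$ and $\bar t=VP_0$.

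By (M4) and its mirror, $t$ and $\bar t$ are inverse. Hence $Q_0\bar t$ is a right inverse of $U$, and $P_0t$ is a right inverse of $V$.

**Lemma 4.** *Adding the relations $Q_0\bar tU=1$ and $P_0tV=1$ does not change which closed words are equal.*

*Proof.* Let $E=Q_0\bar tU$. This word is lower-balanced, and $EQ_0=Q_0$.

Relation (M5) gives $\gamma a=Q_0a\bar tU\gamma$. Multiplying on the right by $\varepsilon Q_0\bar t$ shows that $\gamma=Q_0z$ for some $z$. Therefore $E\gamma=\gamma$.

Where $E$ can occur in a closed word, the upper stack is nonempty. So the rest of the word begins with $Y\gamma$, with $Y$ upper-balanced. By (4),
$$EY\gamma=YE\gamma=Y\gamma .$$
Thus $E$ can already be inserted or deleted in closed words. The second relation is the mirror of the first. ∎

Add these two relations. Now $U$ and $V$ are invertible. The pointer positions on a given sequence of bands form a path, so $U$ and $V$ identify them unambiguously. We obtain a category $\mathcal V$ whose objects are sequences of bands, in which $U=V=1$.

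Adding idle bands above or below preserves all relations and these identifications. This defines $f\otimes1$ and $1\otimes f'$.

Represent $f$ by a word that starts and ends in the gap below all its bands. That word is lower-balanced. Represent $f'$ by a word that starts and ends in the gap above all its bands. That word is upper-balanced. Then (4) says
$$(f\otimes1)(1\otimes f')=(1\otimes f')(f\otimes1).$$
Hence **$\mathcal V$ is a strict monoidal category.**

### 3.3 The Frobenius algebra

Since $aV=ab\varepsilon=ba\varepsilon=bU$, the letters $a$ and $b$ define the same morphism $\Delta:B\to B\otimes B$ of $\mathcal V$. The identities $U=V=1$ are the counit laws. By definition,
$$t=(1\otimes\eta)\gamma,\qquad \bar t=(\eta\otimes1)\gamma .$$
Define $\mu=(\bar t\otimes t)\gamma$, so that $\gamma=(t\otimes\bar t)\mu$.

*Unit laws.* Move (M3) gives $\eta t=\eta=\eta\bar t$. Hence $(1\otimes\eta)\mu=\bar tt=1$ and $(\eta\otimes1)\mu=t\bar t=1$.

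*Relation (2).* Move (M5) reads
$$\gamma\Delta=(t\Delta\otimes1)(1\otimes\bar t\otimes1)(1\otimes\gamma),$$
that is,
$$(t\otimes\bar t)\mu\Delta=(t\otimes\bar t)(\Delta\otimes1)(1\otimes\mu).$$
Cancelling $t\otimes\bar t$ gives half of (2). The mirror of (M5) gives the other half.

*Relation (3).* Move (M6) reads $(\eta\Delta\otimes1)(1\otimes\gamma\varepsilon)=1$. From (2) we also have $(1\otimes\eta\Delta)(\kappa\otimes1)=1$. Evaluating
$$(1\otimes\eta\Delta\otimes1)(\kappa\otimes\gamma\varepsilon)$$
with each of these identities gives $\kappa=\gamma\varepsilon=(t\otimes\bar t)\kappa$. Since $\bar t=t^{-1}$, this is (3) for $\tau_+=t$ and $\tau_-=\bar t$.

Lemma 2 now gives an evaluation $\Psi$ of shaded diagrams in $\mathcal V$. Draw a word of $\mathcal W$ by drawing $a,b$ as $\Delta$ and $\gamma$ as $(\tau_+\otimes\tau_-)\mu$. Then $\Psi$ returns that word, since it does so on generators. In particular, if $D_w$ is Jones's diagram of $w$, then
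$$\Psi(D_w)=\eta w\varepsilon. \tag{5}$$

**Proposition 5.** *The value $\Psi(D)$ is unchanged by adding a small circle and by pendant, series and parallel moves. In the unoriented case it is also unchanged by star–triangle and loop moves. In the oriented case it is also unchanged by square moves.*

*Proof.* By Lemma 2, we may put each local picture in any convenient position. The first four assertions are then the identities
$$\eta\varepsilon=1,\qquad \eta t=\eta=\eta\bar t,\qquad t\bar t=1,\qquad \Delta(t\otimes\bar t)\mu=abc=\varepsilon\eta .$$

It follows that the simplifications of (M7) and (M7°) made in Lemma 1 are valid under $\Psi$. After cancelling the invertible twist on the lower input, (M7) and its mirror are the star–triangle moves for the two sign patterns.

For the loop move, take the star with signs $+,-,s$. Identify the ends of its first two edges and leave the third end free. A parallel move and a pendant move reduce the star to an isolated vertex. A parallel move reduces the corresponding triangle to a loop of sign $-s$ and an isolated vertex. So the loop can be deleted.

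In the oriented case, attach paths to (1) and use series moves. This gives $\Psi(G(k))=\Psi(G(k\pm\delta))$ for all $k\in\mathbb Z^4$ and both colourings, where $\delta=(1,-1,-1,1)$. The mirror move reflects the picture and changes all signs. Reflecting in the diagonal $v_1v_3$ restores the signs on the square, so the mirror gives $\delta=(-1,-1,1,1)$. These vectors and their negatives are all the vectors $(d',-d,-d',d)$. So all square moves follow. ∎

### 3.4 Proof of Theorems A and B

The moves preserve the link by Lemma 1.

Conversely, let $w,w'$ be binary words whose links agree up to split unknots. Add small circles to $D_w$ and $D_{w'}$ so that they represent isotopic links. Apply Reidemeister's theorem in the unoriented case. In the oriented case apply Theorem C, whose proof in §4 does not use this section. Proposition 5 gives $\Psi(D_w)=\Psi(D_{w'})$. By (5) and Lemmas 4 and 3, the two elements are related by the moves.

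In a ternary word, call a letter $a$ or $b$ *odd* if an odd number of letters $\ell$ precede it. If there is an odd letter, the first one directly follows an $\ell$. Then (M8) or its mirror removes it and creates no new odd letter. When none is left, the word is binary.

In the oriented case, (M8) changes the graph only by series moves, pendant moves and the parallel pairs belonging to the $e$'s. The colouring extends across the series and pendant moves. Each $e$ can then be read as $abc$ or $(abc)^2$ to fit it. So the ternary statements reduce to the binary ones. ∎

## 4. Proof of Theorem C

Call the winding number of a region its *level*. The regions at a crossing have levels $k-1,k,k+1,k$, and we call $k$ the level of the crossing. If the regions of levels $k\pm1$ are shaded, the Tait sign equals the usual sign of the crossing, up to one global convention. Our lists of moves are invariant under changing all signs, so we use the usual signs.

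We use Polyak's theorem [P, Theorem 1.1] in the following weak form. Two plane diagrams of the same oriented link are related by planar isotopy, moves R1 and R2, and *cyclic* R3 moves, those whose triangle is cyclically oriented.

For an integer interval $I\supseteq[-1,1]$, let $\sim_I$ be generated by these moves and by square moves at any level, through diagrams with all levels in $I$. No cyclic R3 move fits into three levels. We will show that $I$ can be shrunk to $[-1,1]$ one level at a time.

### 4.1 Tiles

Fix three consecutive levels and rename them $-1,0,1$. A *tile* is a signed bipartite graph in a polygon. The corners are vertices of level $1$, and the faces have level $0$. Each side is therefore a band of level $0$ between regions of level $1$. Call such a band $A$.

Gluing tiles along sides composes the tangles. *Collapsing* a side identifies its endpoints, which caps off its band. The empty bigon is the identity of $A$. In this subsection, equality of tiles means equivalence under R1, R2 and square moves within these three levels.

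Label the sides of a triangle with non-constant signs $s_1,s_2,s_3$. Let $T(s_1,s_2,s_3)$ be the tile with one interior vertex, joined to each corner by an edge with the sign of the opposite side. These tiles have five properties.

**(a)** *Collapsing a side of $T$ whose other two sides have opposite labels gives the identity.*

This is a parallel move followed by a pendant move.

**(b)** *Label the sides of a quadrilateral $+,-,+,-$. Choose a diagonal, give its two sides opposite labels, and fill both triangles with $T$. The four resulting tiles are equal.*

Indeed, they are the four graphs $G(0,d,0,-d)$ and $G(d',0,-d',0)$.

Let $\theta_s$ be the bigon obtained from $T(s,s,-s)$ by collapsing the side labelled $-s$.

**(c)** *The tile $\theta_s$ is invariant under a half turn.*

In (b), fix a diagonal and collapse both outer sides labelled $-s$. By (a), one triangle becomes the identity. The other becomes $\theta_s$. Switching the labels of the diagonal switches the roles of the two triangles, and so turns $\theta_s$ around.

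**(d)** *Gluing $\theta_s$ to a side labelled $-s$ of $T(-s,-s,s)$ changes that label to $s$. Moreover, $\theta_s\theta_{-s}=1$.*

Glue on the triangle $T(s,s,-s)$ before collapsing it. By (c), we may place it so that the resulting quadrilateral has alternating labels. Use (b) to pass to the other diagonal, labelled $-s$ in the triangle containing the side to be collapsed. That triangle disappears by (a), and the other is the required tile.

For the second assertion, collapse the side originally labelled $s$ in this identity and use (a).

**(e)** *Let $\mu'=T(+,+,-)$ and $\Delta'=T(+,-,-)$, with inputs labelled $+$ and outputs labelled $-$. With the ordinary $\eta$ and $\varepsilon$, they make $A$ a Frobenius algebra.*

The unit and counit laws are (a). Relation (2) compares three fillings of the quadrilateral whose sides $1,2,3,4$ have labels $+,+,-,-$. One groups the sides as $\{1,2\},\{3,4\}$. The other two group them as $\{2,3\},\{4,1\}$.

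Start from (b), with labels $+,-,+,-$. Glue $\theta_+$ to side $2$ and $\theta_-$ to side $3$.

For the first grouping, label the diagonal $-$ in the triangle $\{1,2\}$. Then (d) applies once in each triangle and gives $\mu'\Delta'$.

For the second grouping, apply (d) twice in the triangle $\{2,3\}$. Begin with side $2$ if the diagonal is labelled $-$ in that triangle, and with side $3$ otherwise. This gives the other two terms of (2).

### 4.2 With four levels, square moves are redundant

Keep the same numbering. A cyclic R3 move exchanges $T(s_1,s_2,s_3)$ with a *star*: a triangular region of level $2$, with a crossing of sign $s_i$ facing side $i$.

Apply this move to both triangles of a tile in (b). The two stars are joined across the diagonal by crossings of opposite signs. An R2 move merges them into one four-sided region of level $2$. The result does not depend on the diagonal or its labels. So square moves with boundary vertices of level $1$ follow from Reidemeister moves within $[-1,2]$.

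Square moves with the other colouring follow from these. By series moves, $G(0,d,0,-d)$ is $G(-d',0,d',0)$ with the paths $(d',d,-d',-d)$ attached. The inner picture has the opposite boundary colour. Replacing it by $G(0,-d,0,d)$ gives $G(d',0,-d',0)$.

Reversing orientations shows that an extra level below serves equally well. Thus square moves preserve the oriented link, and they are redundant in $\sim_I$ whenever $I$ has at least four elements.

### 4.3 Removing the top level

**Lemma 6.** *Let $I=[m,n]$ with $m\le-1$ and $n\ge2$, and let $J=[m,n-1]$. If $D,D'$ have levels in $J$ and $D\sim_I D'$, then $D\sim_J D'$.*

*Proof.* Rename the top four levels $-1,0,1,2$. We construct a map $\rho$ from diagrams with levels in $I$ to diagrams with levels in $J$. It will fix the latter and carry $\sim_I$ to $\sim_J$.

In a vertical slice, every interval of level $2$ lies between intervals of level $1$. Call it a band $B$. Write $\xi_s:A\to B$ and $\zeta_s:B\to A$ for the half twists of sign $s$. The map $\rho$ replaces each $B$ by $A$. It leaves events not touching level $2$ unchanged, and sends
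$$\eta_B\mapsto\eta_A,\qquad \varepsilon_B\mapsto\varepsilon_A,\qquad \mu_B\mapsto\mu',\qquad \Delta_B\mapsto\Delta',$$
$$\xi_+\mapsto1,\qquad \zeta_-\mapsto1,\qquad \zeta_+\mapsto\theta_+,\qquad \xi_-\mapsto\theta_- .$$
A sideways crossing next to a band $B$ is first redrawn as $\Delta_B$, then $\zeta_s$ on the new band, then a cap joining that band to the neighbouring region of level $0$.

*Planar isotopy.* Invariance under (P1) and (P2) follows from (e), exactly as in Lemma 2.

If an instance of (P3) involves level $2$, the four intervals next to its three incoming strands have levels
$$(1,2,1,0),\quad(0,1,2,1),\quad(2,1,0,1)\quad\text{or}\quad(1,0,1,2).$$
The first two cases are counit laws. As in Lemma 2, the last two reduce to the images under $\rho$ of
$$(\zeta_s\otimes1)\kappa_A=(1\otimes\xi_s)\kappa_B,\qquad (1\otimes\zeta_s)\kappa_A=(\xi_s\otimes1)\kappa_B .$$
As a tile, $\rho(\kappa_B)=\mu'\varepsilon$ is $\theta_+$. For $s=+$, both sides are $\theta_+$, by (c). For $s=-$, the equations say $1=\theta_-\theta_+$, which is (d).

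*Reidemeister moves.* By §4.2 we need not check square moves. Since $\rho$ respects planar isotopy, we may check each remaining move in any position. Moves not involving level $2$ are unaffected by $\rho$. The others are as follows.

1. The four R1 moves are $\xi_+\varepsilon_B=\varepsilon_A$, $\zeta_-\varepsilon_A=\varepsilon_B$, $\eta_A\xi_+=\eta_B$ and $\eta_B\zeta_-=\eta_A$. Their images are identities.

2. The two R2 moves with oppositely oriented strands are $\xi_+\zeta_-=1$ and $\zeta_-\xi_+=1$. Their images are identities.

3. For the two R2 moves with parallel strands, the side with crossings is $\xi_+\Delta_B(\zeta_-\otimes1)$ or $\xi_+\Delta_B(1\otimes\zeta_-)$, with its two $A$-ends merged. Its image is $T(+,-,-)$, with the corner between the $+$ side and one $-$ side made interior. Delete that corner by a pendant move. The two remaining edges have opposite signs, and a series move contracts them. The result is two capped bands, which is the image of the other side.

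4. For the cyclic R3 moves, the stars are $(\xi_+\otimes\xi_+)\mu_B\zeta_-$ and $\xi_+\Delta_B(\zeta_-\otimes\zeta_-)$. Their images are $T(+,+,-)$ and $T(+,-,-)$, which are the other sides of these moves.

Hence $D=\rho(D)\sim_J\rho(D')=D'$. ∎

Reversing orientations gives the same statement for the bottom level. Two special diagrams of the same oriented link satisfy $D\sim_ID'$ for some finite $I$, by Polyak's theorem. Removing levels one at a time gives $D\sim_{[-1,1]}D'$. The converse was shown in §4.2. This proves Theorem C, and completes the proof of Theorem B. ∎

## 5. Proof of Theorem D

Fix a finite set of substitutions and a large integer $M$. Consider an oriented diagram cut by successive vertical slices. Let $N_i^\pm$ be the number of intervals of level $\pm M$ in slice $i$, and put
$$\omega=\sum_i N_i^+\,(N_{i+1}^--N_i^-).$$
This is the signed area enclosed by the path $(N_i^+,N_i^-)$.

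Call a block of consecutive slices *narrow* if all its events lie in a box that meets each slice in fewer than $M$ strands. The levels in the box differ by less than $M$ from the level just above it. So they cannot include both $M$ and $-M$, and one of $N^+,N^-$ is constant on the block. In either case, the block contributes
$$N^+_{\rm start}\,(N^-_{\rm end}-N^-_{\rm start})$$
to $\omega$. Therefore $\omega$ is unchanged when a narrow block is replaced by a narrow block with the same oriented endpoints.

For the word $w$ of a tree diagram, let $\mathcal A(w)$ be the finite set of values of $\omega$ over all orientations of $D_w$. For large $M$, each given substitution, each caret change, the relation $ab=ba$, and (M1) replace one narrow block by another. The two blocks join their endpoints in the same pairs, so orientations transfer in both directions. Hence $\mathcal A(w)$ is constant on each equivalence class.

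For $r\ge1$, take two nests of $M-1$ concentric circles, one nest above the other. Orient the first counterclockwise and the second clockwise. In their innermost regions, repeat the following four events $r$ times, orienting each new circle like its nest:

1. open a circle in the first nest;
2. open a circle in the second nest;
3. close the first circle;
4. close the second circle.

This diagram of an unlink has $\omega=r$.

Convert it into a closed word as in §3. Move the pointer with $U$, $V$, $Q_0\bar t$ and $P_0t$, and use fixed words for $\eta,\varepsilon,\Delta,\mu$. Finally replace each $\varepsilon\eta$ by $abc$. Every step replaces a block by an isotopic tangle from a fixed finite list that does not depend on $M$ or $r$. For large $M$ all these blocks are narrow.

We obtain a tree diagram $w_r$ whose link is an unlink, with $r\in\mathcal A(w_r)$. Each set $\mathcal A(w)$ is finite, so the $w_r$ lie in infinitely many classes. ∎
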